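\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{CNcon}{The coarse Novikov conjecture}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IB}{\mathbb B}
\newcommand{\wox}{\mathbin{\widehat\otimes}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{A finite-dimensional proof of the coarse Novikov conjecture\\
for fibred coarse embeddings into $\ell^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

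\begin{document}
\maketitle

\begin{abstract}
Guo, Luo, Wang and Zhang proved the coarse Novikov conjecture for bounded
geometry spaces that admit a fibred coarse embedding into $\ell^p$
($1\le p<\infty$). We give a short proof of their theorem. A $K$-homology
class of index zero is annihilated by every family of slowly varying maps to
a sphere, and a linear homotopy in a Rips complex identifies the effect of
one such family with ordinary Bott periodicity. The proof needs no
infinite-dimensional Bott periodicity, no twisted algebras and no
Mayer--Vietoris induction. It also makes no use of the transition isometries
of the fibred embedding, so it applies to all bounded geometry spaces that
coarsely embed at infinity into $\ell^p$.
\end{abstract}

\tableofcontents

\section{Introduction}

The coarse Novikov conjecture is the large-scale counterpart of the Novikov
conjecture on higher signatures. It predicts that a class in the coarse
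$K$-homology of a bounded geometry space is determined by its index in the
$K$-theory of the Roe algebra \cite{Roe}. G.~Yu verified it for spaces that
coarsely embed into Hilbert space \cite{Yu}. A counterexample to the general
statement has recently been announced \cite{OAI}.

X.~Chen, Q.~Wang and G.~Yu \cite{CWY} introduced fibred coarse embeddings,
which exist for many expanders, and proved the maximal coarse Baum--Connes
conjecture when the target is Hilbert space. M.~Finn-Sell \cite{FS} obtained
the coarse Novikov conjecture under the same hypothesis. L.~Guo, Z.~Luo,
Q.~Wang and Y.~Zhang then treated all $\ell^p$-spaces.

\begin{Thm}[\cite{GLWZ}]\label{thm:fibred}
Let $1\le p<\infty$. For every bounded geometry metric space $X$ with a
fibred coarse embedding into $\ell^p$, the assembly map
$$\mu:\lim_{d\to\infty}K_*(P_d(X))\to K_*(C^*(X))$$
is injective.
\end{Thm}

The purpose of this paper is to give a simpler proof. Our argument uses only
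that balls far out in $X$ embed into $\ell^p$ with common control functions.
J.~Deng, L.~Guo, Q.~Wang and Y.~Zhang \cite{DGWZ} call this a \emph{coarse
embedding at infinity}. We therefore prove the following statement, which
contains Theorem~\ref{thm:fibred} and which we have not found in the
literature.

\begin{Thm}\label{thm:intro}\emph{[Theorem \ref{thm:main}]}
Let $1\le p<\infty$. The coarse Novikov conjecture holds for every bounded
geometry metric space with a coarse embedding at infinity into $\ell^p$.
\end{Thm}

The examples in \cite{GLWZ} are box spaces and warped cones of groups with a
proper affine isometric action on $\ell^p$, such as hyperbolic groups. With
Theorem~\ref{thm:intro}, a coarse embedding of the group is enough.

\begin{Cor}\label{cor}
Let $\Gamma$ be a finitely generated group that coarsely embeds into
$\ell^p$, where $1\le p<\infty$.
\begin{itemize}
\item[(1)] If $\Gamma$ is residually finite, all its box spaces satisfy the
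coarse Novikov conjecture.
\item[(2)] Suppose that $\Gamma$ acts freely on a compact metric space $M$
and that the action is linearisable in $\ell^p$. If the warped cone
$\mathcal O_\Gamma(M)$ has bounded geometry, it satisfies the coarse Novikov
conjecture.
\end{itemize}
\end{Cor}

To explain the simplification, we first recall the proof in \cite{GLWZ}. It
constructs a $C^*$-algebra $\mathcal A(\ell^p)$ on which the affine isometries
of $\ell^p$ act, and computes its $K$-theory by an infinite-dimensional Bott
periodicity theorem. It then forms Roe algebras and localization algebras at
infinity twisted by $\mathcal A(\ell^p)$. One Mayer--Vietoris argument shows
that the twisted assembly map is an isomorphism, and a second shows the same
for an asymptotic Bott map. The recent extension to products \cite{GLW}
follows this scheme. For a global coarse embedding into $\ell^p$, the full
coarse Baum--Connes conjecture is proved in \cite{WXYZ} by means of
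Bott--Dirac operators. None of these constructions is used below.

Our proof has three ingredients. Let $P=P_d(X)$, and let $a\in K_*(P)$ have
index zero.

The first is a vanishing theorem. The class $a$ is represented by a
self-adjoint unitary that almost commutes with slowly varying functions. Its
product with the Bott element, pulled back along any family of slowly varying
maps $P\to S^n$, is then represented by an invertible operator and so is
zero. How slowly the maps must vary depends on $a$, but not on $n$ or on the
family.

The second is a linear homotopy. Suppose for the moment that there is a coarse
embedding $f:X\to\ell^p_n$ into a finite-dimensional space, and extend it
affinely to $P$. Let $\phi:\ell^p_n\to S^n$ collapse the complement of the
open unit ball to a point. For large $r$, the maps
$y\mapsto\phi((v-f(y))/r)$ form a slowly varying family indexed by
$v\in\ell^p_n$. A vector $v$ near $f(X)$ determines a point $\nu(v)$ of a
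larger Rips complex $P_D(X)$, namely a weighted average of the $x\in X$ with
$f(x)$ near $v$. The two maps
$$(y,v)\mapsto\Big(y,\ \phi\Big(\frac{v-f(y)}r\Big)\Big)
\qquad\text{and}\qquad
(y,v)\mapsto\Big(\nu(v),\ \phi\Big(\frac{v-f(y)}r\Big)\Big)$$
are joined by a straight line in $P_D(X)$. The first induces the inclusion
$P\subset P_D(X)$ followed by a suspension isomorphism. The second
annihilates $a$ by the vanishing theorem. Hence $a$ dies in $P_D(X)$.

The third ingredient removes the need for a global embedding. Only balls of
one fixed radius matter in the argument above. By bounded geometry, these
embed into a single space $\ell^p_n$. Weighted direct sums of the local
embeddings form a continuous family $f_w$, where $w$ ranges over a Euclidean
neighbourhood of the part of $P_D(X)$ that lies far out. We run the same
homotopy with $w$ as an extra parameter, at the cost of one more suspension.

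Several of the ideas have earlier sources. Detecting an index by contracting
maps to spheres goes back to Gromov and Lawson \cite{GL} and, in coarse
geometry, to Roe \cite{Roe}. Families of Lipschitz maps were used by Connes,
Gromov and Moscovici \cite{CGM}. The closest geometric precedent is due to
Dranishnikov \cite{Dra}. He used maps to nerves to show that a uniformly
contractible manifold of bounded geometry that coarsely embeds into Hilbert
space is stably hyperspherical. The use of the Mazur map to build Bott
elements is due to Kasparov and Yu \cite{KY}. Taking probability measures as
parameters, in order to exploit convexity, is a device from \cite{Hig,STY};
see also \cite{TY}. The dichotomy in Section~\ref{sec:reduction} is the one
used in \cite{FS,GLWZ}, and its second case is a form of an observation in
\cite{OY}. We include a direct proof of it.

The standard results that we quote are the basic properties of $KK$-theory
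(including Bott periodicity and one formula for the Kasparov product), Paschke
duality, Ball's theorem on finite subsets of $\ell^p$, and the fact that a
locally finite complex of finite dimension is a Euclidean neighbourhood
retract.

Section~\ref{sec:prelim} fixes notation and states the main theorem.
Section~\ref{sec:lp} contains the two facts about $\ell^p$ that we need.
Section~\ref{sec:vanishing} proves the vanishing theorem.
Section~\ref{sec:reduction} shows that a bounded part of $X$ may be ignored.
Section~\ref{sec:proof} constructs the homotopy and finishes the proof.

\section{The coarse Novikov conjecture}\label{sec:prelim}

Throughout, $(X,d_X)$ is a discrete metric space with \emph{bounded
geometry}: $\sup_x\#B(x,R)<\infty$ for every $R$, where $B(x,R)$ is the
closed ball. For a non-discrete space of bounded geometry, the conjecture is
by definition the conjecture for a net, and the embedding hypotheses below
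pass to nets. We fix $1\le p<\infty$, and write $\ell^p=\ell^p(\IN,\IR)$ and
$\ell^p_n=(\IR^n,\|\cdot\|_p)$. Euclidean norms are denoted by $|\cdot|$.

\begin{Def}
The \emph{Rips complex} $P_d(X)$ is the simplicial complex whose simplices are
the subsets of $X$ of diameter at most $d$. We write its points as
$y=\sum_xt_x(y)\,x$ and put $\supp y=\{x: t_x(y)>0\}$. Two points $y,y'$,
possibly of different Rips complexes, are \emph{$R$-close} if
$\diam(\supp y\cup\supp y')\le R$. A map $h$ from $P_d(X)$ to a normed space
has \emph{$(R,\eps)$-variation} if $\|h(y)-h(y')\|\le\eps$ whenever $y$ and
$y'$ are $R$-close.
\end{Def}

The complex $P=P_d(X)$ is countable, locally finite and finite-dimensional.
It carries a proper metric for which the simplices are uniformly bounded and
$X\subset P$ is a coarse equivalence. Fix a Borel partition
$P=\bigsqcup_{x\in X}P_x$ such that $x\in\supp y$ for all $y\in P_x$, and let
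$\chi_x$ be the characteristic function of $P_x$.

A \emph{$P$-module} is a separable Hilbert space $H$ with a non-degenerate
representation of $C_0(P)$. The representation extends to bounded Borel
functions. An operator $T$ on $H$ has \emph{finite propagation} if there is
$R$ such that $\chi_xT\chi_{x'}=0$ whenever $d_X(x,x')>R$. It is
\emph{pseudolocal} if $[T,h]$ is compact for all $h\in C_0(P)$, and
\emph{locally compact} if $Th$ and $hT$ are compact for all such $h$.

Take $H$ ample, meaning that no non-zero function acts compactly. Let $D^*(P)$
and $C^*(P)$ be the norm closures of the algebras of finite propagation
operators that are pseudolocal and locally compact, respectively. Paschke
duality \cite[Chapter 5 and \S12.3]{HR} is an isomorphism
\begin{equation}\label{eq:paschke}
K_{j+1}\big(D^*(P)/C^*(P)\big)\cong K_j(P).
\end{equation}
It sends a projection $q$ to the ungraded Fredholm module with operator
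$2q-1$, and a unitary $u$ to the graded Fredholm module with operator
$\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$. The
\emph{index} of a class in $K_j(P)$ is its image under the boundary map to
$K_j(C^*(P))\cong K_j(C^*(X))$. Indices are compatible with the inclusions of
Rips complexes, and so define the assembly map $\mu$.

\begin{CNcon}
The map $\mu:\lim_{d\to\infty}K_*(P_d(X))\to K_*(C^*(X))$ is injective.
Equivalently, every class of index zero in $K_*(P_d(X))$ maps to zero in
$K_*(P_D(X))$ for some $D\ge d$.
\end{CNcon}

By \emph{control functions} we mean non-decreasing functions
$\rho_\pm:[0,\infty)\to[0,\infty)$ that tend to infinity. A map $f$ into a
normed space is \emph{$\rho_\pm$-controlled on} $C\subset X$ if
$$\rho_-(d_X(x,x'))\le\|f(x)-f(x')\|\le\rho_+(d_X(x,x'))
\qquad\text{for all }x,x'\in C.$$

\begin{Def}[\cite{CWY,GLWZ}]\label{def:fce}
A \emph{fibred coarse embedding} of $X$ into $\ell^p$ consists of isometric
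copies $B_x$ of $\ell^p$, vectors $s(x)\in B_x$ and control functions
$\rho_\pm$ with the following property. For every $R>0$ and all $x$ outside a
bounded set depending on $R$, there are affine isometries
$t_{x,R}(z):B_z\to\ell^p$, for $z\in B(x,R)$, such that
\begin{itemize}
\item[(1)] $z\mapsto t_{x,R}(z)(s(z))$ is $\rho_\pm$-controlled on $B(x,R)$;
\item[(2)] $t_{x,R}(z)\circ t_{x',R}(z)^{-1}$ does not depend on
$z\in B(x,R)\cap B(x',R)$.
\end{itemize}
\end{Def}

\begin{Def}[\cite{DGWZ}]\label{def:infinity}
The space $X$ has a \emph{coarse embedding at infinity} into $\ell^p$ if there
are control functions $\rho_\pm$ with the following property. For every $R>0$
there is a bounded set $K_R\subset X$ such that every
$C\subset X\setminus K_R$ of diameter at most $R$ admits a
$\rho_\pm$-controlled map to $\ell^p$.
\end{Def}

Condition (1) of Definition~\ref{def:fce} alone gives a coarse embedding at
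infinity, since $C\subset B(x,R)$ for any $x\in C$. Thus
Theorem~\ref{thm:fibred} is a special case of the next theorem.

\begin{Thm}\label{thm:main}
If $X$ has bounded geometry and a coarse embedding at infinity into $\ell^p$,
then $\mu$ is injective.
\end{Thm}

Corollary~\ref{cor} follows at once. In a box space of $\Gamma$, all balls of
a given radius outside a finite set are isometric to balls in $\Gamma$. The
warped cones in question coarsely embed at infinity into $\ell^p$ by
\cite[Section 2]{DGWZ}.

\section{Two constructions in finite-dimensional
\texorpdfstring{$\ell^p$}{lp}-spaces}\label{sec:lp}

\subsection{A map to the sphere}

Let $S^n\subset\IR^{n+1}$ be the unit sphere, with base point
$*=(0,\dots,0,1)$, and put $S^n_\circ=S^n\setminus\{*\}$.

\begin{Lem}\label{lem:mazur}
There are maps $\phi_n:\ell^p_n\to S^n$, for $n\ge1$, with the following
properties.
\begin{itemize}
\item[(1)] $\phi_n$ maps the open unit ball homeomorphically onto $S^n_\circ$,
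and maps its complement to $*$.
\item[(2)] For every $\eps>0$ there is $\delta>0$, independent of $n$, such
that $\|v-v'\|_p\le\delta$ implies $|\phi_n(v)-\phi_n(v')|\le\eps$.
\end{itemize}
\end{Lem}

\begin{proof}
The Mazur map $M(v)_i=\sgn(v_i)|v_i|^{p/2}$ is a homeomorphism of $\IR^n$ with
$|M(v)|^2=\|v\|_p^p$. If $p\le2$, then
$|M(v)_i-M(v')_i|\le2|v_i-v_i'|^{p/2}$, so
$|M(v)-M(v')|\le2\|v-v'\|_p^{p/2}$. If $p>2$, then
$|M(v)_i-M(v')_i|\le\frac p2(|v_i|+|v_i'|)^{p/2-1}|v_i-v_i'|$, and H\"older's
inequality gives $|M(v)-M(v')|\le p\,2^{p/2-2}\|v-v'\|_p$ on the unit ball.

Let $\phi_n$ be the composite of the radial retraction of $\ell^p_n$ onto its
closed unit ball (which is $2$-Lipschitz), the map $M$, and the map
$$\xi\mapsto\big(2(1-|\xi|^2)^{1/2}\xi,\ 2|\xi|^2-1\big)$$
from the closed Euclidean unit ball to $S^n$. Property (1) is clear. Each of
the three maps has a modulus of continuity independent of $n$, which gives
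(2).
\end{proof}

\subsection{A continuous family of local embeddings}

We use Ball's theorem \cite{Ball}: every $N$-point subset of $\ell^p$ is
isometric to a subset of $\ell^p_{N(N-1)/2}$.

\begin{Lem}\label{lem:family}
Suppose that $X$ has a coarse embedding at infinity into $\ell^p$ with control
functions $\rho_\pm$, and let $D,L>0$. Then there are a non-empty finite set
$K\subset X$, an odd integer $n$ and maps
$$f_q:X\to\ell^p_n,\qquad q\in P_D(X)\setminus P_D(K),$$
such that $q\mapsto f_q(x)$ is continuous for each $x$, and $f_q$ is
$\rho_\pm$-controlled on $\{x: d_X(x,\supp q)\le L\}$.
\end{Lem}

\begin{proof}
Let $K$ be a non-empty finite set containing the $(L+2D)$-neighbourhood of the
set $K_{2(L+D)}$ of Definition~\ref{def:infinity}, and let
$N=\sup_z\#B(z,L+D)$. If $z$ is a vertex of a point $q\notin P_D(K)$, then $z$
is within $D$ of a point outside $K$, so $B(z,L+D)$ misses $K_{2(L+D)}$. By
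Ball's theorem, for each such $z$ we can fix a map $g_z:X\to\ell^p_{N^2}$ that
is $\rho_\pm$-controlled on $B(z,L+D)$ and zero elsewhere.

Colouring the points of $X$ one at a time, we obtain
$\kappa:X\to\{1,\dots,N\}$ such that distinct points at distance at most $D$
have different colours. Let $e_1,\dots,e_N$ be the standard basis of $\IR^N$
and define
$$f_q(x)=\sum_{z\in\supp q}t_z(q)^{1/p}\,e_{\kappa(z)}\otimes g_z(x)
\ \in\ \ell^p_{N^3}.$$
This is continuous in $q$. The vertices of $q$ have different colours, so
$$\|f_q(x)-f_q(x')\|_p^p=\sum_{z\in\supp q}t_z(q)\,\|g_z(x)-g_z(x')\|_p^p .$$
If $x$ and $x'$ are within $L$ of $\supp q$, they lie in $B(z,L+D)$ for every
$z\in\supp q$. The right side is then an average of numbers between
$\rho_-(d_X(x,x'))^p$ and $\rho_+(d_X(x,x'))^p$. Finally, add a zero
coordinate if $N^3$ is even.
\end{proof}

\section{\texorpdfstring{$K$}{K}-homology and slowly varying maps}
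\label{sec:vanishing}

\subsection{Partial maps}

In this section, spaces are locally compact, second countable and Hausdorff,
and $K_j(Y)=KK^j(C_0(Y),\IC)$. A \emph{partial map} $\Phi:Y\dashrightarrow Z$
is a proper continuous map from an open subset of $Y$ to $Z$. It defines a
$*$-homomorphism $C_0(Z)\to C_0(Y)$, and hence a map
$\Phi_*:K_*(Y)\to K_*(Z)$. Restriction $b\mapsto b|_O$ to an open subset $O$
is an example. We use the following standard facts \cite{Bla,HR}.
\begin{itemize}
\item[(K1)] The maps $\Phi_*$ are compatible with composition and with
exterior products. The two ends of a partial map
$Y\times[0,1]\dashrightarrow Z$ induce the same homomorphism.
\item[(K2)] For closed $C\subset Y$, the sequence
$K_j(C)\to K_j(Y)\to K_j(Y\setminus C)$ is exact.
\item[(K3)] If $M$ is homeomorphic to $\IR^n$ and $[M]$ is a generator of
$K_n(M)\cong\mathbb Z$, then $b\mapsto b\times[M]$ is an isomorphism
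$K_j(Y)\to K_{j+n}(Y\times M)$.
\end{itemize}
If $\IB$ is the open unit ball of a norm on $\IR^n$, the inclusion
$C_0(\IB)\subset C_0(\IR^n)$ is a homotopy equivalence. Thus restriction from
$Y\times\IR^n$ to $Y\times\IB$ is an isomorphism on $K$-homology.

\begin{Lem}\label{lem:tube}
Let $G\subset Z\times\IR^m$ be an open set containing the graph of a
continuous map $s:Z\to\IR^m$, and let $b\in K_*(Z)$. If
$(b\times[\IR^m])|_G=0$, then $b=0$.
\end{Lem}

\begin{proof}
Since $Z$ is metrizable, there is a continuous $\eta:Z\to(0,1]$ such that $G$
contains the tube $\{(z,w):|w-s(z)|<\eta(z)\}$. The homeomorphism
$(z,w)\mapsto(z,(w-s(z))/\eta(z))$ of $Z\times\IR^m$ carries this tube onto
$Z\times\IB$. Restriction to the tube is therefore an isomorphism, and it
factors through restriction to $G$. Now apply (K3).
\end{proof}

\subsection{Classes of index zero}

Let $P=P_d(X)$.

\begin{Lem}\label{lem:unitary}
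A class $a\in K_j(P)$ of index zero is represented by a Fredholm module
$(H,F)$, graded if $j=0$, where $H$ is a $P$-module, $F=F^*$, $F^2=1$, and $F$
is a norm limit of finite propagation operators.
\end{Lem}

\begin{proof}
By \eqref{eq:paschke} and exactness, $a$ comes from $K_{j+1}(D^*(P))$. If
$j=0$, it comes from a unitary matrix $u$ over $D^*(P)$, and we take
$F=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$. If $j=1$, it
comes from a difference $[q]-[1_l]$, where $q$ is a projection in a matrix
algebra over $D^*(P)$. The identity $1_l$ gives a degenerate module, so we may
take $F=2q-1$.
\end{proof}

\begin{Lem}\label{lem:commutator}
Let $F$ be a norm limit of finite propagation operators on a $P$-module $H$,
and let $\eta>0$. Then there are $R\ge d$ and $\eps>0$ such that
$\|[h,1\otimes F]\|\le\eta$ on $W\otimes H$ for every finite-dimensional
Hilbert space $W$ and every continuous $h:P\to\mathcal B(W)$ with $\|h\|\le1$
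and $(R,\eps)$-variation.
\end{Lem}

\begin{proof}
Choose $F'$ and $R\ge d$ such that $\|F-F'\|\le\eta/4$ and
$\chi_xF'\chi_{x'}=0$ for $d_X(x,x')>R$. Let $N=\sup_x\#B(x,R)$. The step
function $h'=\sum_xh(x)\otimes\chi_x$ satisfies $\|h-h'\|\le\eps$. The
operator $[h',1\otimes F']$ has matrix entries
$(h(x)-h(x'))\otimes\chi_xF'\chi_{x'}$. Each has norm at most $\eps\|F'\|$,
and at most $N$ in any row or column are non-zero. By the Schur test, its norm
is at most $N\eps\|F'\|$. Hence
$\|[h,1\otimes F]\|\le\eta/2+(N+2)\eps\|F'\|$, which is at most $\eta$ for
small $\eps$.
\end{proof}

\subsection{The vanishing theorem}

We recall a standard formula for the Kasparov product.

\begin{Pro}[{\cite[Proposition 18.10.1]{Bla}}]\label{pro:product}
Let $A,A',A''$ be separable graded $C^*$-algebras. Let $(\mathcal E_1,F_1)$ be
a Kasparov $(A,A')$-module with $F_1=F_1^*$ and $\|F_1\|\le1$, and let
$(\mathcal E_2,F_2)$ be a Kasparov $(A',A'')$-module. Let $\widetilde F$ be an
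odd $F_2$-connection on $\mathcal E=\mathcal E_1\wox_{A'}\mathcal E_2$, and put
$$T_0=F_1\wox1+\big((1-F_1^2)^{1/2}\wox1\big)\widetilde F.$$
If the graded commutators of $T_0$ with $A$ are compact, then
$(\mathcal E,T_0)$ is a Kasparov module representing the Kasparov product.
\end{Pro}

\begin{Thm}\label{thm:vanishing}
Let $a\in K_j(P)$ have index zero. Then there are $R\ge d$ and $\eps>0$ with
the following property. Let $Y$ and $Z$ be spaces, let $n$ be odd, and let
$\pi:Y\to Z$ and $\sigma:P\times Y\to S^n$ be continuous maps such that
\begin{itemize}
\item[(1)] $\sigma(\cdot,u)$ has $(R,\eps)$-variation for every $u\in Y$;
\item[(2)] $\Phi(y,u)=(\pi(u),\sigma(y,u))$ is a proper map from
$\{\sigma\ne*\}$ to $Z\times S^n_\circ$.
\end{itemize}
Then $\Phi_*(a\times b)=0$ for every $b\in K_*(Y)$.
\end{Thm}

\begin{proof}
Take $(H,F)$ from Lemma~\ref{lem:unitary}. Let $R$ and $\eps_0$ be given by
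Lemma~\ref{lem:commutator} for $\eta=1/5$, and put
$\eps=\min\{\eps_0,\eps_0^2/2\}$. If $j=1$, we regard $a$ as an element of
$KK(C_0(P),\IC_1)$ in the usual way, by tensoring $H$ with the Clifford
algebra $\IC_1$ and $F$ with its odd generator. This changes none of the norms
below, so we treat $F$ as an odd operator in both cases.

\emph{Step 1: from the sphere to the ball.} Let $\IB$ be the open Euclidean
unit ball in $\IR^{n+1}$. Put $Y'=Y\times(0,1)$, regard $\pi$ as a map on
$Y'$, and define
$$\xi:P\times Y'\to\overline\IB,\qquad
\xi(y,u,s)=(1-s)\,{*}+s\,\sigma(y,u).$$
Then $\xi$ has $(R,\eps)$-variation in $y$, and the open set $O=\{|\xi|<1\}$
equals $\{\sigma\ne*\}\times(0,1)$. The homeomorphism
$(\omega,s)\mapsto(1-s)\,{*}+s\omega$ from $S^n_\circ\times(0,1)$ to $\IB$
identifies $\Phi\times\mathrm{id}_{(0,1)}$ with
$\Psi=(\pi,\xi):O\to Z\times\IB$. By (K3), it suffices to show that
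$\Psi_*(a\times b')=0$ for all $b'\in K_*(Y')$.

\emph{Step 2: pulling back the Bott element.} Let $W$ be the spinor space of
the even-dimensional space $\IR^{n+1}$, with grading operator $\gamma$. Let
$c$ be Clifford multiplication, so that $c(\xi)$ is odd and self-adjoint and
$c(\xi)^2=|\xi|^2$. The Bott element
$[C_0(\IB,W),c]\in KK(\IC,C_0(\IB))$ is a $KK$-equivalence, and so gives an
isomorphism $K_*(Z\times\IB)\to K_*(Z)$. By associativity of the product, this
isomorphism sends $\Psi_*(a\times b')$ to
$$\pm\big(\alpha\otimes_{C_0(P)}a\big)\otimes_{C_0(Y')}b',
\qquad\text{where }\
\alpha=[C_0(O,W),c(\xi)]\in KK\big(C_0(Z),C_0(P\times Y')\big).$$
Here $g\in C_0(Z)$ acts as multiplication by $g\circ\pi$.

Since $\Psi$ is proper, $(g\circ\pi)(1-|\xi|^2)$ belongs to $C_0(O)$. Hence
$(C_0(P\times Y',W),c(\xi))$ is also a Kasparov module. It too represents
$\alpha$: a homotopy is given by the module of paths in $C_0(P\times Y',W)$
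that start in $C_0(O,W)$. It remains to prove that
$\alpha\otimes_{C_0(P)}a=0$.

\emph{Step 3: the product is degenerate.} We apply
Proposition~\ref{pro:product} to $(C_0(P\times Y',W),c(\xi))$ and
$(C_0(Y',H),F)$. Their tensor product is $C_0(Y',W\wox H)$. Since $F$ is
pseudolocal, $\widetilde F=\gamma\otimes F$ is an $F$-connection. Put
$$\tau=(1-|\xi|^2)^{1/2},\qquad T_0=c(\xi)+\tau\widetilde F.$$
The algebra $C_0(Z)$ acts by scalars over each point of $Y'$, so it commutes
with $T_0$. Thus $T_0$ represents $\alpha\otimes_{C_0(P)}a$.

Over each point of $Y'$, both $c(\xi)$ and $\tau$ have
$(R,\eps_0)$-variation; for $\tau$ this holds because
$\sqrt{2\eps}\le\eps_0$. By Lemma~\ref{lem:commutator}, the operators
$$c(\xi)\widetilde F+\widetilde Fc(\xi)=\gamma\,[1\otimes F,c(\xi)]
\qquad\text{and}\qquad
[\widetilde F,\tau]=\gamma\,[1\otimes F,\tau]$$
have norm at most $1/5$. Since $\widetilde F^2=1$ and $c(\xi)^2+\tau^2=1$,
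$$T_0^2-1=\tau\big(c(\xi)\widetilde F+\widetilde Fc(\xi)\big)
+\tau[\widetilde F,\tau]\widetilde F,$$
so $\|T_0^2-1\|\le2/5$. Let $T=(T_0+T_0^*)/2=T_0+[\widetilde F,\tau]/2$. Then
$\|T-T_0\|\le1/10$ and $\|T\|,\|T_0\|\le2$, so $\|T^2-1\|\le4/5$. Hence the
self-adjoint operator $T$ is invertible.

Because $T_0$ defines a Kasparov module, both $T-T_0$ and
$$T|T|^{-1}-T=T|T|^{-1}(1+|T|)^{-1}(1-T^2)$$
become compact after multiplication by elements of $C_0(Z)$. So $T|T|^{-1}$
represents the same class as $T_0$. It is a self-adjoint unitary that commutes
with $C_0(Z)$, so this class is zero.
\end{proof}

\section{Reduction to a statement at infinity}\label{sec:reduction}

\begin{Pro}\label{pro:reduction}
Let $a\in K_j(P_D(X))$ have index zero. Suppose that $a$ restricts to zero on
$P_D(X)\setminus P_D(K)$ for some non-empty finite set $K\subset X$. Then $a$
maps to zero in $\lim_{d\to\infty}K_j(P_d(X))$.
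\end{Pro}

\begin{proof}
By (K2), $a$ comes from $K_j(P_D(K))$. After increasing $D$, we may assume
that $P_D(K)$ is a simplex. Then $a=0$ if $j=1$. If $j=0$, then $a=k[x_0]$,
where $k\in\mathbb Z$ and $[x_0]$ is the class of a point $x_0\in K$. For
$e\ge D$, let $C_e\subset X$ be the vertex set of the component of $P_e(X)$
that contains $x_0$.

Suppose that some $C_e$ is infinite. By K\"onig's lemma, $P_e(X)$ contains an
infinite edge path that starts at $x_0$ and repeats no vertex. This is a
proper map $[0,\infty)\to P_e(X)$. Since $K_*([0,\infty))=0$, we get
$[x_0]=0$ in $K_0(P_e(X))$.

Suppose instead that every $C_e$ is finite. As in Lemma~\ref{lem:unitary},
represent $a$ by a unitary $u$ on a $P_D(X)$-module $H$, with
$\|u-u'\|\le1/4$ for some $u'$ of finite propagation. The characteristic
function $\chi=\sum_{x\in C_e}\chi_x$ of $P_D(C_e)$ is a projection in
$C_0(P_D(X))$. For large $e$ it commutes with $u'$, because
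$d_X(C_e,X\setminus C_e)\ge e$. Then $\|[\chi,u]\|\le1/2$, so $\chi u\chi$ is
invertible on $\chi H$. The Fredholm index of $\chi u\chi$ is the pairing of
$a$ with $[\chi]$, which equals $k$. Hence $k=0$.
\end{proof}

\section{The geometric Bott map and proof of the main theorem}
\label{sec:proof}

Assume that $X$ has a coarse embedding at infinity into $\ell^p$, with control
functions $\rho_\pm$. Fix $P=P_d(X)$ and a class $a\in K_j(P)$ of index zero.

\subsection{The parameter space}

We make the following choices, in this order:
\begin{itemize}
\item $R\ge d$ and $\eps>0$ as in Theorem~\ref{thm:vanishing};
\item $\delta\in(0,1]$ as in Lemma~\ref{lem:mazur} for this $\eps$;
\item $r>\rho_+(R)/\delta$, so that in particular $r>\rho_+(d)$;
\item $D>d$ with $\rho_-(D)\ge4r$, and $L=3D+R$;
\item $K$, $n$ and the maps $f_q$ as in Lemma~\ref{lem:family} for these $D$
and $L$.
\end{itemize}
The dimension $n$ can be chosen last because $R$, $\eps$ and $\delta$ do not
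depend on it. Write
$$E=\ell^p_n,\qquad\phi=\phi_n,\qquad Q=P_D(X),\qquad Q_0=Q\setminus P_D(K),$$
and let $i:P\to Q$ be the inclusion. Our aim is to show that
$(i_*a)|_{Q_0}=0$.

Being countable, locally finite and finite-dimensional, $Q$ can be realized as
a closed subset of some $\IR^m$ \cite[Theorem 3.2.9]{Spa}. Being locally
compact and locally contractible, it is then a retract of an open
neighbourhood \cite[IV.8.12]{Dold}. Denote the retraction by $w\mapsto\bar w$,
and let $U\subset\IR^m$ be the open set on which $\bar w\in Q_0$. For $w\in U$
put $f_w=f_{\bar w}$, and extend $f_w$ to $P$ by
$f_w(y)=\sum_xt_x(y)f_w(x)$. This is jointly continuous in $y$ and $w$. Define
\begin{align*}
G&=\{(q,w)\in Q\times U:\ \supp q\cap\supp\bar w\ne\emptyset\},\\
V&=\{(y,w)\in P\times U:\ d_X(\supp y,\supp\bar w)\le2D+R\}.
\end{align*}
Both sets are open, since the conditions $t_x>0$ are open. For the same
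reason,
$$V_0=\{(y,w)\in P\times U:\ y\text{ and }\bar w\text{ are $2D$-close}\}$$
is closed in $P\times U$. We have $V_0\subset V$. If $(y,w)\in V$, then every
vertex of $y$ is within $L$ of $\supp\bar w$, and so lies in the region where
$f_w$ is $\rho_\pm$-controlled.

For $x\in X$ and $(w,v)\in U\times E$, put
$$\psi_x(w,v)=\Big(\sum_{z\in B(x,L)}t_z(\bar w)\Big)\cdot
\max\{0,\ 2r-\|v-f_w(x)\|_p\}.$$
These functions are continuous and form a locally finite family. Note that
$\psi_x(w,v)>0$ exactly when $d_X(x,\supp\bar w)\le L$ and
$\|v-f_w(x)\|_p<2r$. On the open set $Y_0=\{\sum_x\psi_x>0\}$ define
$$\nu(w,v)=\frac{\sum_x\psi_x(w,v)\,x}{\sum_x\psi_x(w,v)}.$$

\begin{Lem}\label{lem:nerve}
The formula above defines a continuous map $\nu:Y_0\to Q$. If $(y,w)\in V$ and
$\|v-f_w(y)\|_p<r$, then $(w,v)\in Y_0$ and $\supp y\subset\supp\nu(w,v)$.
\end{Lem}

\begin{proof}
If $\psi_x(w,v)$ and $\psi_{x'}(w,v)$ are positive, then
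$$\rho_-(d_X(x,x'))\le\|f_w(x)-f_w(x')\|_p<4r\le\rho_-(D),$$
so $d_X(x,x')<D$. Thus $\nu$ takes values in $Q$. For the second assertion,
let $x\in\supp y$. By convexity of the norm,
$\|f_w(y)-f_w(x)\|_p\le\rho_+(d)<r$. Hence $\|v-f_w(x)\|_p<2r$ and
$\psi_x(w,v)>0$.
\end{proof}

\subsection{The linear homotopy}

For $(y,w)\in V$, $\|v-f_w(y)\|_p<r$ and $t\in[0,1]$, Lemma~\ref{lem:nerve}
shows that
$$q_t(y,w,v)=(1-t)\,y+t\,\nu(w,v)$$
is a point of $Q$. Let $\Omega$ be the set of those $(y,w,v,t)$ for which, in
addition, $(q_t(y,w,v),w)\in G$. It is open in
$P\times\IR^m\times E\times[0,1]$. Define the \emph{geometric Bott map}
$$\Phi:\Omega\to G\times S^n_\circ,\qquad
\Phi(y,w,v,t)=\Big(q_t(y,w,v),\ w,\ \phi\Big(\frac{v-f_w(y)}r\Big)\Big).$$
At a point of $\Omega$, the set $\supp\nu(w,v)$ has diameter at most $D$,
contains $\supp y$ and $\supp q_t$, and therefore meets $\supp\bar w$. Hence
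\begin{equation}\label{eq:close}
(y,w,v,t)\in\Omega\quad\Longrightarrow\quad(y,w)\in V_0.
\end{equation}

\begin{Lem}\label{lem:proper}
The map $\Phi$ is proper.
\end{Lem}

\begin{proof}
Let $(y_k,w_k,v_k,t_k)$ be a sequence in $\Omega$ whose image converges to
$(q,w,\omega)\in G\times S^n_\circ$. Then $w_k\to w\in U$, so the sets
$\supp\bar w_k$ lie in one finite set. By \eqref{eq:close}, the points $y_k$
lie in a finite subcomplex of $P$. Passing to a subsequence, we may assume
that $y_k\to y$ and $t_k\to t$. Since $V_0$ is closed,
$(y,w)\in V_0\subset V$. By Lemma~\ref{lem:mazur}(1), the vectors
$(v_k-f_{w_k}(y_k))/r$ converge to a point of the open unit ball. So
$v_k\to v$ with $\|v-f_w(y)\|_p<r$. By continuity, $q_t(y,w,v)=q$. Since
$(q,w)\in G$, the limit $(y,w,v,t)$ lies in $\Omega$.
\end{proof}

Thus $\Phi$ is a homotopy between two partial maps
$\Phi_0,\Phi_1:P\times\IR^m\times E\dashrightarrow G\times S^n_\circ$. We
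evaluate both on the class $a\times[\IR^m]\times[E]$.

\begin{Lem}\label{lem:zero}
We have $(\Phi_0)_*(a\times[\IR^m]\times[E])
=\pm(i_*a\times[\IR^m])|_G\times[S^n_\circ]$.
\end{Lem}

\begin{proof}
Since $G\cap(P\times U)\subset V$, the map $\Phi_0$ is the case $s=1$ of
$$(y,w,v)\mapsto\Big(y,\ w,\ \phi\Big(\frac{v-sf_w(y)}r\Big)\Big),
\qquad (y,w)\in G,\quad\|v-sf_w(y)\|_p<r,\quad s\in[0,1].$$
Together with the coordinate $s$, this formula is a homeomorphism from its
domain onto the closed subset
$(G\cap(P\times U))\times S^n_\circ\times[0,1]$ of
$G\times S^n_\circ\times[0,1]$. So it is a homotopy of partial maps. At $s=0$
it is the product of two partial maps. The first is $i\times\mathrm{id}$
followed by restriction to $G$. The second is $v\mapsto\phi(v/r)$, which is
restriction to an open ball followed by a homeomorphism onto $S^n_\circ$, and
so sends $[E]$ to $\pm[S^n_\circ]$.
\end{proof}

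\begin{Lem}\label{lem:one}
We have $(\Phi_1)_*(a\times[\IR^m]\times[E])=0$.
\end{Lem}

\begin{proof}
Let $Y=\{(w,v)\in Y_0:(\nu(w,v),w)\in G\}$, an open subset of
$\IR^m\times E$. Define $\pi:Y\to G$ by $\pi(w,v)=(\nu(w,v),w)$, and define
$\sigma:P\times Y\to S^n$ by
$$\sigma(y,w,v)=\begin{cases}
\phi\big((v-f_w(y))/r\big)&\text{if }(y,w)\in V,\\
*&\text{otherwise.}\end{cases}$$
The domain of $\Phi_1$ is exactly $\{\sigma\ne*\}$, and $\Phi_1=(\pi,\sigma)$
there. By Lemma~\ref{lem:proper}, condition (2) of
Theorem~\ref{thm:vanishing} holds. The map $\sigma$ is continuous on the open
set where $(y,w)\in V$. By \eqref{eq:close}, it is constant on the open set
where $(y,w)\notin V_0$. These two sets cover $P\times Y$, so $\sigma$ is
continuous.

To check condition (1), let $(w,v)\in Y$ and let $y,y'\in P$ be $R$-close. If
$\sigma(y,w,v)=\sigma(y',w,v)=*$, there is nothing to prove. So assume that
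$\sigma(y,w,v)\ne*$. Then $(y,w)\in V_0$ by \eqref{eq:close}, and hence both
$(y,w)$ and $(y',w)$ lie in $V$. Both values of $\sigma$ are therefore given
by the first formula, and
$$\|f_w(y)-f_w(y')\|_p\le\sum_{x,x'}t_x(y)\,t_{x'}(y')\,
\|f_w(x)-f_w(x')\|_p\le\rho_+(R)\le\delta r.$$
By the choice of $\delta$, we get $|\sigma(y,w,v)-\sigma(y',w,v)|\le\eps$.

The domain of $\Phi_1$ lies in $P\times Y$, so the lemma follows from
Theorem~\ref{thm:vanishing} with $Z=G$ and $b=([\IR^m]\times[E])|_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every element of the kernel of $\mu$ is represented by a class
$a\in K_j(P_d(X))$ of index zero. By Lemmas~\ref{lem:proper}, \ref{lem:zero}
and~\ref{lem:one}, together with (K1) and (K3),
$$(i_*a\times[\IR^m])|_G=0.$$
The open set $G\cap(Q_0\times\IR^m)$ contains the graph of the inclusion
$Q_0\subset\IR^m$, because $\bar q=q$ for $q\in Q_0$. Lemma~\ref{lem:tube}
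gives $(i_*a)|_{Q_0}=0$. The class $i_*a$ has index zero, so by
Proposition~\ref{pro:reduction} it maps to zero in
$\lim_{d\to\infty}K_j(P_d(X))$. Hence $\mu$ is injective.
\end{proof}

\end{document}
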